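\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}\xspace}
\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}\xspace}
\newcommand{\ALCSCC}{\ensuremath{\mathcal{ALCSCC}}\xspace}
\newcommand{\Logic}{\ensuremath{\mathcal{ALCOSCC}(\mathfrak{D})}\xspace}
\newcommand{\cDom}{\ensuremath{\mathfrak{D}}\xspace}
\newcommand{\Imc}{\ensuremath{\mathcal{I}}\xspace}
\newcommand{\Jmc}{\ensuremath{\mathcal{J}}\xspace}
\newcommand{\Smc}{\ensuremath{\mathcal{S}}\xspace}
\newcommand{\Tmc}{\ensuremath{\mathcal{T}}\xspace}
\newcommand{\Sbb}{\ensuremath{\mathbb{S}}\xspace}
\newcommand{\Nbb}{\ensuremath{\mathbb{N}}\xspace}
\newcommand{\cs}{\mathfrak{C}}
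\newcommand{\con}{\mathfrak{con}}
\DeclareMathOperator{\suc}{\mathsf{succ}}
\DeclareMathOperator{\ars}{\mathsf{ars}}
\DeclareMathOperator{\nx}{\mathtt{next}}
\DeclareMathOperator{\CSP}{CSP}

\begin{document}
\title{Small Mosaics Suffice for Concrete Domains and Expressive Cardinality Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Small Mosaics for Concrete Domains and Cardinality Restrictions}
\institute{}
\maketitle

\begin{abstract}
The description logic \Logic can compare the sizes of sets of role successors, relate data values from a concrete domain~\cDom, use such relations to specify which successors are counted, and name individuals.
Baader, Borgwardt, De~Bortoli and Koopmann proved that its consistency problem is \ExpTime-complete whenever \cDom is $\omega$-admissible and has a constraint satisfaction problem in \ExpTime.
We give a short, self-contained proof of this theorem under the same hypotheses.
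Our algorithm works on polynomial-size pieces of interpretations, which replace the layered syntactic types of the original proof.
It uses no Venn regions and makes no guesses about named individuals, and its correctness proof needs no induction on concepts.
\end{abstract}

\section{Introduction}

Description logics (DLs)~\cite{BHLS17} describe classes of individuals in terms of their properties and their relationships to other individuals.
Quantities enter such descriptions in two ways.
With \emph{number restrictions} one counts related individuals, for instance the employees that a manager supervises.
With \emph{concrete domains} one compares data values attached to individuals, for instance their ages.

Both mechanisms have been studied in very general forms.
On the counting side, Baader~\cite{Baad17} introduced \ALCSCC, which constrains role successors by formulae of the logic QFBAPA~\cite{KuRi07}, and showed that it is no harder than \ALC.
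Concrete domains go back to Baader and Hanschke~\cite{BaHa91}.
Lutz and Mili\v{c}i\'c~\cite{LuMi07} identified \emph{$\omega$-admissibility} as a condition under which they can be combined with general concept inclusions without losing decidability, and Baader and Rydval~\cite{BaRy22} related this condition to model theory.
Borgwardt, De~Bortoli and Koopmann~\cite{BBK24} then obtained an \ExpTime bound for $\ALC(\cDom)$, provided that \cDom is $\omega$-admissible and its constraints can be solved in exponential time.

The DL \Logic of Baader, Borgwardt, De~Bortoli and Koopmann~\cite{BBBK25} offers both mechanisms as well as nominals, and lets data values determine what is counted.
For example,
\[
  \suc\bigl(|\mathsf{supervises}| < 2\cdot|\mathsf{supervises}\cap(\mathsf{age}<\nx\mathsf{age})|\bigr)
\]
describes those who are younger than most of the people they supervise.
The main theorem of~\cite{BBBK25} states that the \ExpTime bound extends to this logic.
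Its proof combines types, individual types, Venn regions, Venn bags and local systems into augmented types, which are matched by solving merged constraint systems.
The algorithm first guesses how the named individuals look.
Its correctness rests on two main lemmas, five auxiliary lemmas, and a result from~\cite{Baad17} on sparse solutions of QFBAPA formulae.

In this paper, we prove the same theorem in three short lemmas.
The saving comes from three changes.
\begin{itemize}
\item We flatten the TBox and work with actual finite interpretations, called \emph{stars}.
The semantics of the logic then tells us which stars are correct, and no encoding of that semantics has to be defined and verified.
\item We shrink the successor set of an element in the model itself, keeping a few successors and making identical copies of some of them.
Copies add no new data values, so they can restore all cardinalities without violating a universal constraint on values.
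This makes Venn regions and bags unnecessary.
\item Every star contains all named individuals, and the \emph{profile} of an element describes it together with all of them.
Matching stars then means comparing profiles for equality.
Named elements are processed like all others, so nothing needs to be guessed.
\end{itemize}
The only external results we use are the NP upper bound for integer programming and, for hardness, two textbook facts about \ALC.

The underlying tools are known, and we share three of them with~\cite{BBBK25}, the closest earlier work.
Elimination is due to Pratt~\cite{Prat79}, and the assembly of data values by amalgamation and compactness to Lutz and Mili\v{c}i\'c~\cite{LuMi07}.
The pigeonhole argument in Lemma~\ref{lem:completeness} is that of Eisenbrand and Shmonin~\cite{EiSh06}, which is also behind the sparse solutions in~\cite{KuRi07,Baad17}.
Building models from small pieces is N\'emeti's mosaic method~\cite{Neme95}, and carrying all constants in every piece is familiar from the guarded fragment~\cite{Grae99}.
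Other routes to \ExpTime are known for related logics.
Kupke, Pattinson and Schr\"oder~\cite{KPS22} treat Presburger counting with nominals through one-step satisfiability, but without concrete domains.
Demri and Gu~\cite{DeGu26} treat $\mathcal{ALCO}(\cDom)$ and several extensions through constraint automata, but without $\suc$-restrictions.

\section{Preliminaries}

\paragraph{Concrete domains.}
A \emph{concrete domain} \cDom consists of a non-empty set~$D$ and a relation $P^D\subseteq D^k$ for each $k$-ary predicate~$P$ of its signature.\footnote{We take $k\ge1$, since nullary predicates are truth constants and can be removed from the input. If no predicate remains, then no feature can occur in the input either.}
A \emph{constraint system} is a set of atoms $P(v_1,\dots,v_k)$ over countably many variables.
It is \emph{satisfiable} if it has a \emph{solution}, that is, a map from its variables to~$D$ that makes all its atoms true.
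Satisfiability of finite systems is the problem $\CSP(\cDom)$.
A system is \emph{complete} if, for each arity~$k$ in the signature and each $k$-tuple $\bar v$ of its variables, it contains exactly one atom $P(\bar v)$.

\begin{definition}[\cite{BBBK25}]
A concrete domain \cDom with finite signature is \emph{\ExpTime-$\omega$-admissible} if $\CSP(\cDom)$ is in \ExpTime and the following conditions hold.
\begin{description}
\item[\textsf{JEPD}] For each arity $k$ in the signature, every tuple in $D^k$ lies in exactly one $k$-ary relation.
\item[\textsf{JD}] Equality on $D$ has a quantifier-free definition that does not use equality.
\item[\textsf{AP}] If two finite, complete, satisfiable systems have the same atoms over their common variables, then their union is satisfiable.\footnote{In~\cite{BBBK25}, \textsf{AP} is required for arbitrary systems. We need only the case stated here, so our theorem covers both formulations.}
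\item[\textsf{Compactness}] A countable system is satisfiable if all its finite subsets are.
\end{description}
\end{definition}
The standard example is $\mathfrak{Q}=(\mathbb{Q},<,=,>)$.

\paragraph{Arithmetic.}
A \emph{numerical constraint} has the form $\ell=\ell'$, $\ell<\ell'$ or $k\mathrel{\mathsf{div}}\ell$ (``$k$ divides $\ell$''), where $k\in\Nbb$ and $\ell,\ell'$ are linear expressions with coefficients in~\Nbb.
All numbers are written in binary.
Satisfiability over~\Nbb of Boolean combinations of numerical constraints is in NP.
Indeed, after guessing which constraints hold and introducing variables for quotients and remainders, one is left with a system of linear inequalities over~\Nbb, and solvability of such systems is in NP~\cite{Papa81}.

\section{Syntax and Semantics of \texorpdfstring{\Logic}{ALCOSCC(D)}}

We recall the logic of~\cite{BBBK25}.
It has concept names~$A$, role names~$r$, individual names~$a$ and feature names~$f$, and its \emph{concepts} are given by
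\[
  C ::= A \mid \{a\} \mid \neg C \mid C\sqcap C \mid \exists p_1,\dots,p_k.P \mid \suc(\con).
\]
In a \emph{CD-restriction} $\exists p_1,\dots,p_k.P$, each \emph{path} $p_i$ has the form $f$ or $rf$, and $P$ is a $k$-ary predicate of~\cDom.
In a \emph{$\suc$-restriction} $\suc(\con)$, the constraint $\con$ is either a set constraint $s\subseteq t$ or $s=t$ between set terms, or a numerical constraint whose unknowns are cardinalities $|s|$ of set terms.
\emph{Set terms} are built with $\cap$, $\cup$ and complement $\cdot^c$ from $\emptyset$, $\mathcal{U}$, role names, concepts and \emph{feature roles} $P(\alpha_1,\dots,\alpha_k)$, where each $\alpha_i$ has the form $f$ or $\nx f$.

An \emph{interpretation} \Imc has a non-empty domain $\Delta^\Imc$ and provides sets $A^\Imc\subseteq\Delta^\Imc$, binary relations $r^\Imc$, elements $a^\Imc$ and partial functions $f^\Imc\colon\Delta^\Imc\rightharpoonup D$.
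The elements $a^\Imc$ are \emph{named}, and all others are \emph{anonymous}.
We write $r^\Imc(d)$ for the set of $r$-successors of~$d$.
The set $\ars^\Imc(d):=\bigcup_r r^\Imc(d)$ of all \emph{successors} of~$d$ must be finite.

The nominal $\{a\}$ denotes $\{a^\Imc\}$, and $\neg$ and $\sqcap$ denote complement and intersection.
The \emph{values} of the path $f$ or $rf$ at~$d$ are the defined values $f^\Imc(e)$ with $e=d$ or $e\in r^\Imc(d)$, respectively.
The concept $\exists p_1,\dots,p_k.P$ holds at~$d$ if there is $(c_1,\dots,c_k)\in P^D$ such that each $c_i$ is a value of~$p_i$ at~$d$.
The concept $\suc(\con)$ holds at~$d$ if $\con$ is true when set terms are evaluated in the universe $\mathcal{U}=\ars^\Imc(d)$ as follows.
A role name $r$ denotes $r^\Imc(d)$, and a concept denotes the set of successors at which it holds.
A feature role $P(\alpha_1,\dots,\alpha_k)$ denotes the set of successors~$e$ for which all $\alpha_i$ are defined and form a tuple in $P^D$, reading $f$ as $f^\Imc(d)$ and $\nx f$ as $f^\Imc(e)$.

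A \emph{TBox} \Tmc is a finite set of inclusions $C\sqsubseteq C'$.
An element \emph{satisfies}~\Tmc if, for each of these inclusions, it belongs to $C'$ whenever it belongs to~$C$.
A \emph{model} of~\Tmc is an interpretation in which every element satisfies~\Tmc, and \Tmc is \emph{consistent} if it has a model.

\section{Deciding Consistency}

Fix an \ExpTime-$\omega$-admissible concrete domain~\cDom, and let \Tmc be a TBox.
We may assume that \Tmc is \emph{flat}: the only concepts inside its $\suc$-restrictions are concept names, and all its constraints $\con$ are numerical.
To achieve this, work from the inside out, replacing each concept~$C$ in a set term by a fresh name~$A$ and adding $A\sqsubseteq C$ and $C\sqsubseteq A$.
Then rewrite $s\subseteq t$ as $|s\cap t^c|=0$, and $s=t$ as $|s\cap t^c|+|t\cap s^c|=0$.
This takes polynomial time and preserves consistency.
Let $n\ge1$ bound the length of the flat TBox.
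We ignore all names that do not occur in it.\footnote{Unused role names still contribute to $\mathcal{U}$. If there are any, we keep one of them, which can stand for their union.}

Given an interpretation \Imc and a countable set $X\subseteq\Delta^\Imc$, we record the relations between the feature values on~$X$ in the constraint system
\[
  \cs_\Imc(X):=\bigl\{P(f_1^{e_1},\dots,f_k^{e_k}) \bigm| e_1,\dots,e_k\in X,\ (f_1^\Imc(e_1),\dots,f_k^\Imc(e_k))\in P^D\bigr\},
\]
and we write $\cs_\Imc$ for $\cs_\Imc(\Delta^\Imc)$.
This system is satisfiable.
By \textsf{JEPD}, it is complete, and for $e\in X$ the variable $f^e$ occurs in it iff $f^\Imc(e)$ is defined.

\begin{definition}
The \emph{profile} of $d\in\Delta^\Imc$ is the set of all atoms
\[
  A(u),\qquad u=u',\qquad P(f_1(u_1),\dots,f_k(u_k))
\]
that are true in \Imc when $x$ denotes~$d$.
Here $u,u',u_i$ range over the variable~$x$ and the individual names, and atoms involving an undefined value are false.

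Interpretations \Imc and \Jmc \emph{agree on} a countable set $X\subseteq\Delta^\Imc\cap\Delta^\Jmc$ if $a^\Imc=a^\Jmc\in X$ for all~$a$, $A^\Imc\cap X=A^\Jmc\cap X$ for all~$A$, and $\cs_\Imc(X)=\cs_\Jmc(X)$.
\end{definition}

Consider a countable family of countable interpretations, any two of which agree on the set of their common elements, and let $h$ solve the union of their constraint systems.
We form their \emph{union along $h$} by taking the unions of the domains, concept names and roles, keeping the named elements, and giving $f$ the value $h(f^e)$ at~$e$.
If $f^e$ occurs in none of the systems, this value is undefined.

\begin{lemma}\label{lem:agree}
\begin{enumerate}
\item[(i)] Let \Imc and \Jmc agree on~$X$, and let $d\in X$.
Then $d$ has the same profile in both.
If also $r^\Imc(d)=r^\Jmc(d)\subseteq X$ for all~$r$, then $d$ satisfies \Tmc in~\Imc iff it does so in~\Jmc.
\item[(ii)] A union along $h$ agrees with each member \Imc of the family on $\Delta^\Imc$.
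\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) holds because profiles and the concepts of a flat TBox only inspect $d$, its successors and the named elements, and they access feature values only through the predicates of~\cDom.
For~(ii), let \Jmc be the union.
By pairwise agreement, each element of \Imc has the same concept names and the same defined features in \Jmc as in~\Imc.
Thus $\cs_\Imc$ and $\cs_\Jmc(\Delta^\Imc)$ are complete systems with the same variables.
The first is contained in the second because $h$ solves it, so they are equal.
\qed
\end{proof}

We now define the pieces from which models are built.

\begin{definition}
A \emph{star} is a finite interpretation with a distinguished element, its \emph{center}, at which all role edges start.
It is \emph{valid} if its center satisfies~\Tmc.
A \emph{blow-up} of a star replaces each anonymous element~$e$ other than the center by some number $m_e\ge1$ of copies, each with the concept names, feature values and incoming edges of~$e$.
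A \emph{mosaic} is a star with at most $7n^2$ elements that has a valid blow-up.

A set \Sbb of stars is \emph{closed} if every element of every star in~\Sbb has the same profile as the center of some star in~\Sbb.
\end{definition}
Like every interpretation, a star contains all named elements, although they need not be successors of its center.
A blow-up changes neither the profile of the center nor the set of profiles that occur.

\begin{example}
Over $\mathfrak{Q}$, let \Tmc require $\suc(|r\cap(f<\nx f)|=1000)$ at every element.
Take the star with one $r$-edge, leading from a center with $f$-value~$0$ to an element~$e$ with $f$-value~$1$, and with all concept names empty.
It is a mosaic, as witnessed by $m_e=1000$.
Its two elements have the same profile, so it forms a closed set on its own.
\end{example}

To store a star~\Smc, we number its elements from~$0$ and replace its feature values by the system~$\cs_\Smc$.
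We call the result a \emph{description} of~\Smc.
It determines the profiles in~\Smc and, by Lemma~\ref{lem:agree}(i), which blow-ups of~\Smc are valid.
Algorithm~\ref{alg} operates on descriptions.
It never removes a member of a closed set of mosaics, and the set it ends with is closed.
Hence it answers \textsc{consistent} iff there is a non-empty closed set of mosaics.

\begin{algorithm}[tb]
\caption{Mosaic elimination for \Logic}\label{alg}
\begin{algorithmic}[1]
\Require A flat TBox \Tmc
\Ensure Whether \Tmc is consistent
\State $\Sbb\gets$ the descriptions of all mosaics for \Tmc
\While{some $\Smc\in\Sbb$ has an element whose profile no center in \Sbb has}
  \State remove \Smc from \Sbb
\EndWhile
\State \Return \textsc{consistent} if $\Sbb\neq\emptyset$, and \textsc{inconsistent} otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Soundness]\label{lem:soundness}
If there is a non-empty closed set of mosaics, then \Tmc is consistent.
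\end{lemma}
\begin{proof}
Replacing each mosaic by a valid blow-up gives a non-empty closed set~\Sbb of valid stars.
We construct finite interpretations $\Imc_0,\Imc_1,\dots$, whose domains are initial segments of~\Nbb, such that in $\Imc_i$
\begin{enumerate}
\item[(a)] every element has the profile of some center in~\Sbb, and
\item[(b)] the elements $j<i$ satisfy~\Tmc, while the elements $j\ge i$ have no successors.
\end{enumerate}
For $\Imc_0$, take any star in~\Sbb, delete its edges and number its elements.

Suppose that $\Imc_i$ is given.
If $i$ is not in its domain, then $\Imc_i$ is a model by~(b), and we are done.
Otherwise, use~(a) to choose $\Smc\in\Sbb$ whose center has the profile of~$i$.
Profiles record all equalities among $x$ and the individual names.
We can therefore rename the elements of~\Smc so that its center is~$i$, $a^\Smc=a^{\Imc_i}$ for all~$a$, and its remaining elements are the smallest numbers outside $\Delta^{\Imc_i}$.

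The common elements of $\Imc_i$ and \Smc are now $i$ and the named elements, and the equality of the two profiles says that $\Imc_i$ and \Smc agree on them.
In particular, $\cs_{\Imc_i}$ and $\cs_\Smc$ have the same atoms over their common variables.
By \textsf{AP}, their union has a solution~$h$.
Let $\Imc_{i+1}$ be the union of $\Imc_i$ and \Smc along~$h$.
By Lemma~\ref{lem:agree}, all profiles are preserved, which gives~(a), as \Sbb is closed.
All new edges start at~$i$, which had no successors before.
So $i$ has exactly the successors that it has in the valid star~\Smc, the other old elements keep theirs, and the new elements have none.
Hence Lemma~\ref{lem:agree} also gives~(b).

Suppose that the construction never stops.
Each $\Imc_{i+1}$ agrees with $\Imc_i$ on $\Delta^{\Imc_i}$.
Thus the $\Imc_i$ agree pairwise, and $\cs_{\Imc_0}\subseteq\cs_{\Imc_1}\subseteq\cdots$ is a chain of satisfiable systems.
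By compactness, the union of this chain has a solution.
Let \Imc be the union of all $\Imc_i$ along this solution.
Every element~$i$ has the same finitely many successors in \Imc as in $\Imc_{i+1}$, so it satisfies~\Tmc by~(b) and Lemma~\ref{lem:agree}.
Thus \Imc is a model of~\Tmc.
\qed
\end{proof}

\begin{lemma}[Completeness]\label{lem:completeness}
If \Tmc is consistent, then there is a non-empty closed set of mosaics.
\end{lemma}
\begin{proof}
Let \Imc be a model of~\Tmc.
For each $d\in\Delta^\Imc$, we find a mosaic $\Smc_d$ with center~$d$ whose elements come from~\Imc and have the same profiles as in~\Imc.
The set of all $\Smc_d$ is then non-empty and closed.

Let $K$ consist of~$d$, the named elements and, for each CD-restriction in~\Tmc that holds at~$d$, the elements that supply one witnessing tuple.
At most one element is needed per occurrence of a path in~\Tmc, so $|K|\le 2n+1$.
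Let $E:=\ars^\Imc(d)\setminus K$, and let $s_1,\dots,s_q$, where $q\le n$, be the set terms whose cardinalities occur in~\Tmc.
For $e\in E$, let $\chi(e)\in\{0,1\}^q$ indicate which of these terms contain~$e$ when they are evaluated at~$d$.
The equation
\begin{equation}\label{eq:count}
  \sum_{e\in E}m_e\,\chi(e)=\sum_{e\in E}\chi(e)
\end{equation}
has a solution $m\in\Nbb^E$, namely the all-ones vector.
Choose a solution whose support $L:=\{e\in E\mid m_e>0\}$ has the least possible size~$l$.

We claim that distinct sets $X,Y\subseteq L$ have distinct sums $\sum_{e\in X}\chi(e)$ and $\sum_{e\in Y}\chi(e)$.
Suppose not.
After removing common elements, we may assume that $X$ and $Y$ are disjoint and that $X\neq\emptyset$.
Subtracting $\min_{e\in X}m_e$ from the entries of~$m$ on~$X$ and adding it to those on~$Y$ gives a solution of~\eqref{eq:count} with smaller support, a contradiction.
All $2^l$ sums lie in $\{0,\dots,l\}^q$, so $2^l\le(l+1)^n\le 4^{n\sqrt{l}}$, and hence $l\le4n^2$.

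Let $\Smc_d$ be the restriction of \Imc to $K\cup L$, with all edges deleted that do not start at~$d$.
This star has at most $4n^2+2n+1\le7n^2$ elements.
They retain their profiles, because $K$ contains the named elements.
The elements of~$L$ are anonymous and different from~$d$, so there is a blow-up $\Smc'$ with $m_e$ copies of each $e\in L$ and one copy of every other element.
We compare $d$ in $\Smc'$ with $d$ in~\Imc.
\begin{itemize}
\item It belongs to the same concept names and nominals.
\item The same CD-restrictions of~\Tmc hold at it.
The true ones keep their witnesses in~$K$.
The false ones stay false, because no path acquires a new value.
\item The same $\suc$-restrictions of~\Tmc hold at it.
Since \Tmc is flat, whether a successor~$e$ lies in $s_j$ depends only on the edges from $d$ to~$e$, the concept names of~$e$, and the feature values of $d$ and~$e$.
Restricting and copying preserve these data, so $|s_j|$ is unchanged by~\eqref{eq:count}.
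\end{itemize}
Every concept on either side of an inclusion in~\Tmc is a Boolean combination of these three kinds of concepts.
Hence $\Smc'$ is valid, and $\Smc_d$ is a mosaic.
\qed
\end{proof}

It remains to bound the running time.

\begin{theorem}[{\cite[Theorem~2]{BBBK25}}]\label{thm:main}
For every \ExpTime-$\omega$-admissible concrete domain~\cDom, consistency of \Logic TBoxes is \ExpTime-complete.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg} is correct by Lemmas~\ref{lem:soundness} and~\ref{lem:completeness}.
Since the signature of~\cDom is fixed and finite, profiles and descriptions of stars with at most $7n^2$ elements have polynomial size.
In Line~1, we enumerate the exponentially many candidate descriptions and apply two tests to each.

First, a candidate describes a star iff its constraint system is complete and satisfiable.
Indeed, any solution then supplies feature values with exactly this system.
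This test takes one call to $\CSP(\cDom)$ on an input of polynomial size.

Second, we test whether the star has a valid blow-up.
Concept names, nominals and CD-restrictions have the same truth value at the center in all blow-ups, and this value can be read off the description.
So can the set of successors that a set term~$s$ denotes in the star.
In a blow-up, $|s|$ is the sum of the multiplicities $m_e$ over this set, where $m_e=1$ for the center and the named elements.
Validity of a blow-up is therefore expressed by a polynomial-size Boolean combination of numerical constraints in the remaining unknowns $m_e\ge1$.
Its satisfiability can be decided in NP.

Both tests thus run in exponential time.
The loop has at most exponentially many rounds, and each round compares exponentially many profiles.
This proves the upper bound.

For hardness, recall that satisfiability of an \ALC concept~$C$ w.r.t.\ an \ALC TBox~$\Tmc_0$ is \ExpTime-hard~\cite{Schi91}, and that satisfiable instances have finite models~\cite{BHLS17}.
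If we write each $\exists r.C'$ as $\suc(0<|r\cap C'|)$, then $C$ is satisfiable w.r.t.~$\Tmc_0$ iff the \Logic TBox $\Tmc_0\cup\{\{a\}\sqsubseteq C\}$ is consistent.
\qed
\end{proof}

\section{Conclusion}

An \Logic TBox is consistent iff its flat form has a non-empty closed set of polynomial-size mosaics, and the \ExpTime bound follows directly from this characterization.
Each assumption on~\cDom has a clear purpose in the proof.
\textsf{JEPD} and \textsf{AP} let us attach one star, compactness lets us pass to the limit, and the finite signature and the bound on $\CSP(\cDom)$ let us list the mosaics.
\textsf{JD} is not used.
The results of~\cite{BBBK25} on assertions and constants are obtained by reductions to Theorem~\ref{thm:main}, so they can be based on the present proof as well.
The argument does not cover inverse roles, which were left for future work in~\cite{BBBK25}, because it relies on the fact that a new edge affects only its source.

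\end{document}
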